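\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{remi}[lem]{Remark}

\newcommand{\G}{{\bf G}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}

\begin{document}

\begin{center}
{\LARGE\bf Directed animals and the gas\\[2mm] beyond the radius of convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Le Borgne and Marckert proved that on an acyclic directed graph, the density of a certain gas with parameter $p$ is $-\G(-p)$, where $\G$ counts directed animals by area. Their theorem requires $p$ to be smaller than the radius of convergence $R$ of $\G$. We show that the formula persists much further, by analytic continuation. On every graph it holds as long as $p(1-p)^{(1-p)/p}<R$. On lattices it holds up to the percolation threshold, and past it in the layered case. For forests in which vertices have at most $K$ children, the exact range is $p<(K+1)^{K-1}/K^K\sim e/K$. The same range is reached asymptotically on all layered graphs of bounded degree with few short cycles. We also disprove two natural extensions: the formula can fail below the percolation threshold, and trees are not the worst graphs of a given degree.
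\end{abstract}

\section{Introduction}

\subsection{Directed animals and the density formula}

We use the vocabulary of \cite{LM}. A countable directed graph $G=(V,E)$ is \emph{agreeable} if it has no multiple edge, no directed cycle, and finitely many edges leaving each vertex. If $(v,c)\in E$, then $c$ is a \emph{child} of $v$ and $v$ is a \emph{father} of $c$. In a \emph{forest}, each vertex has at most one father. All paths are directed. Throughout, $S$ is a finite nonempty set of vertices which is \emph{free}: no path joins two of its elements.

A \emph{directed animal} (DA) with source $S$ is a set $A\supset S$ whose vertices can all be reached from $S$ by paths inside $A$. Its \emph{area} is $|A|$, and its \emph{perimeter} is the set of vertices outside $A$ with a father in $A$. Let $\G_S$ be the generating function (GF) of finite DA with source $S$ counted by area, and let $R_S$ be its radius of convergence.

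Under $\PP_p$, let $(B_v)_{v\in V}$ be independent Bernoulli$(p)$ variables. The vertex $v$ is \emph{open} if $B_v=1$, and \emph{closed} otherwise. The vertices reached from $S$ by open paths form a random DA $\A^S$. The supremum of the $p$ for which $\A^S$ is almost surely (a.s.) finite is $p_{crit}^S$. The \emph{gas model of type 1} is given by
\begin{equation}\label{gas}
X_v=B_v\prod_{c\text{ child of }v}(1-X_c),
\end{equation}
and $v$ is \emph{occupied} if $X_v=1$. When $\A^S$ is finite this recursion ends, and $(X_x)_{x\in S}$ is a function of $\A^S$. Our starting point is the following result.

\begin{theo}[Le Borgne and Marckert {\cite[Theorems 2.6 and 2.15]{LM}}]\label{LM}
On any agreeable graph, for $p<R_S$,
\[\PP_p(X_x=1,\ x\in S)=(-1)^{|S|}\G_S(-p).\]
\end{theo}

To speak of the gas when $\A^S$ may be infinite, set $X^0\equiv0$ and $X_v^{n+1}=B_v\prod_c(1-X_c^n)$. This rule reverses the order, so $X^0\le X^2\le\dots\le X^3\le X^1$. The limits $X^-\le X^+$ of the even and odd terms satisfy
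\begin{equation}\label{pair}
X_v^{\pm}=B_v\prod_{c\text{ child of }v}(1-X_c^{\mp}),
\end{equation}
and every solution of \eqref{gas} lies between them. We say that the gas is \emph{determined} on $S$ if $X^-=X^+$ on $S$ a.s. This is the case when $\A^S$ is a.s.\ finite. Put $\rho_S(p)=\PP_p(X_x^+=1,\ x\in S)$.

\begin{defi}
Let $I\subset[0,1)$ be an interval containing $0$. The \emph{density formula holds at $S$ on $I$} if $R_S>0$, the gas is determined on $S$ for all $p\in I$, and $(-1)^{|S|}\G_S(-p)$ has an analytic continuation along $I$ which equals $\rho_S$ on $I$. When $S$ is not mentioned, this is required for every $S$.
\end{defi}

Call $p\in(0,1)$ \emph{regular} if the gas is determined on $S$ for all parameters near $p$ and $\rho_S$ is analytic at $p$. By Theorem \ref{LM}, the formula holds on $I$ as soon as $R_S>0$ and all nonzero points of $I$ are regular.

\subsection{Contents}

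The link between DA and hard particle gases is due to Dhar \cite{Dh}. Bousquet-M\'elou \cite{BM} established it as an identity of formal series, and Theorem \ref{LM} turned it into a statement about a gas on the infinite graph. Later uses of that theorem \cite{Al,Ma} keep the restriction $p<R_S$. Yet, as observed in \cite[Remark 2.10]{LM}, the gas is usually defined on a longer interval. On the $K$-ary tree, for instance, $R_{\{x\}}\sim1/(eK)$ while $p_{crit}=1/K$. We ask how far the series continues to give the density.

Section \ref{any} deals with arbitrary agreeable graphs. With no new hypothesis, the formula holds as long as $p(1-p)^{(1-p)/p}<R_S$ (Theorem \ref{thmR}). For small $R_S$ this multiplies the range by about $e$. If vertices have at most $K$ children and $K$ is large, it holds up to $1.32/K$ (Theorem \ref{thmDFS}).

Section \ref{tree} contains our main result, Theorem \ref{main}. On forests, and asymptotically on layered graphs of bounded degree with few short cycles, the formula holds up to
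\[p_K:=\frac{(K+1)^{K-1}}{K^K}\sim\frac eK .\]
On forests with arbitrary degrees it holds up to $(e^2-o(1))R_S$ as $R_S\to0$ (Theorem \ref{thmF}).

In Section \ref{lattices} we show that on a lattice the formula holds on the whole of $[0,p_{crit})$. On layered lattices it extends past $p_{crit}$, and we identify the exact point where the truncated GF stop converging in a complex neighbourhood (Theorem \ref{thmL}).

Section \ref{limits} gives counterexamples (Theorem \ref{thmC}). They show that $p_K$ and $e^2$ are optimal, that $R_S$ cannot be replaced by $p^S_{crit}$ in general, and that $p_K$ is not a valid bound for all graphs with at most $K$ children per vertex. We do not determine the best bound for that last class. We show that it is asymptotic to $c^*/K$, with $1.32\le c^*<2.679$.

\subsubsection*{Some related work}

The gas is determined when a game on the open vertices has no draws. Holroyd, Marcovici and Martin \cite{HMM} proved this on the square lattice for all $p<1$. Together with the explicit solution in \cite{LM}, this gives the density formula on $[0,1)$ for that lattice. The number $p_K$ is known to be the threshold for draws on the $K$-ary tree \cite{HM}, and its limiting constant $e$ goes back to Karp and Sipser \cite{KS}.

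For the hard-core model on undirected graphs of bounded degree, the regular tree is the worst case, both for uniqueness (Weitz \cite{We}) and for analyticity (Peters and Regts \cite{PR}). These theorems bear on the special lattices where the gas reduces to a hard-core model \cite{Dh,HMM}. We use no such reduction, and Section \ref{limits} shows that their analogue for DA is false.

Several of our tools are borrowed. The passage from exponential tails to analyticity is Kesten's \cite{Kes}; see also \cite{GP}. The function $p(1-p)^{(1-p)/p}$ is familiar from the comparison of animals with percolation \cite{Ha}. Proposition \ref{crit} combines the envelope of \cite{BMM} with a finite-size condition in the spirit of Maes and Shlosman \cite{MS}. The change of variable in Lemma \ref{lemtree} is modelled on the potential method for spin systems \cite{LLY}. Theorem \ref{thmL}(ii) follows the method of Aizenman and Grimmett \cite{AG}.

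\section{The density formula on any agreeable graph}\label{any}

\subsection{A range given by the radius of convergence}

Let $\phi(p)=p(1-p)^{(1-p)/p}$. Since $(\log\phi)'(p)=-p^{-2}\log(1-p)$, this function increases from $0$ to $1$ on $(0,1)$. It satisfies $\phi(p)<p$, and $\phi(p)\sim p/e$ as $p\to0$.

\begin{theo}\label{thmR}
Let $G$ be an agreeable graph with $R_S>0$. The density formula holds at $S$ on $\{p\in[0,1):\phi(p)<R_S\}$, and $\A^S$ is a.s.\ finite for these $p$.
\end{theo}

\begin{proof}
Let $a_{n,t}$ be the number of DA with source $S$, area $n$ and $t$ perimeter sites. Each of them equals $\A^S$ with $\PP_s$-probability $s^n(1-s)^t$. Hence
\begin{equation}\label{perc}
\Theta(s):=\sum_{n,t}a_{n,t}\,s^n(1-s)^t=\PP_s(S\text{ is open},\ |\A^S|<\infty)\le1 .
\end{equation}
Take $p>0$ and $r$ with $\phi(p)<r<R_S$. For $\eps,s\in(0,1)$, H\"older's inequality gives
\[\sum_{n,t}a_{n,t}\,u^nw^t\le\G_S(r)^\eps<\infty,\qquad\text{where }u=r^\eps s^{1-\eps},\quad w=(1-s)^{1-\eps}.\]
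Choose $s$ so that $w=1-p$. Then $s=p-\eps(1-p)\log(1-p)+O(\eps^2)$, and so
\[\log(u/p)=\eps\log\big(r/\phi(p)\big)+O(\eps^2).\]
This is positive for small $\eps$. After a slight decrease of $s$, we have both $u>p$ and $w>1-p$. Thus the sum of $z^n(1-z)^t$ over any family of DA with source $S$ converges normally for complex $z$ near $p$.

In particular $\Theta$ is analytic on $\{0<\phi<R_S\}$. For $s<R_S$ we have $\Theta(s)=s^{|S|}$. Indeed an infinite DA contains DA of every area $n\ge|S|$, and the expected number of open ones tends to $0$ as $n\to\infty$. By analyticity, $\Theta(p)=p^{|S|}$ on the whole interval. So $\A^S$ is a.s.\ finite given that $S$ is open, and hence a.s.\ finite. Finally, $\rho_S$ is the part of the sum \eqref{perc} coming from the DA in which $S$ is occupied. It is therefore analytic, and $p$ is regular.
\end{proof}

If each vertex has at most $K\ge2$ children, then $t\le(K-1)n+|S|$, and \eqref{perc} with $s=1/K$ gives
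\begin{equation}\label{RK}
R_S\ge\phi(1/K).
\end{equation}
Theorem \ref{thmR} then covers $[0,1/K)$. To go further we must allow $\A^S$ to be infinite.

\subsection{Explorations}

An \emph{exploration} reads variables $B_v$ one at a time. The next vertex, and the decision to stop, depend only on the values already read. It \emph{decides} $S$ if, whenever it stops, $X^-=X^+$ on $S$ and this common value is a function of what was read.

\begin{lem}\label{expl}
Let $p\in(0,1)$. Suppose that an exploration decides $S$, and that the number $N$ of variables it reads satisfies $\E_p(e^{\eta N})<\infty$ for some $\eta>0$. Then $p$ is regular. Moreover, there is a complex neighbourhood of $p$ on which the probability of any set of terminal histories extends to a holomorphic function bounded by $\E_p(e^{\eta N})$.
\end{lem}

\begin{proof}
Let $U=\{z:|z|<e^{\eta/2}p,\ |1-z|<e^{\eta/2}(1-p)\}$. A history with $i$ open and $j$ closed vertices has weight $z^i(1-z)^j$. On $U$, the modulus of this weight is at most $e^{\eta(i+j)/2}$ times the $\PP_p$-probability of the history. This gives the second assertion. For $q\in U\cap(0,1)$ it also gives $\PP_q(N>n)\le e^{\eta n/2}\PP_p(N>n)\to0$. So the exploration stops $\PP_q$-a.s., and $\rho_S(q)$ is the probability of a fixed set of terminal histories.
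\end{proof}

\begin{theo}\label{thmDFS}
For $K$ large enough, the density formula holds on $[0,1.32/K]$ for every agreeable graph in which each vertex has at most $K$ children.
\end{theo}

\begin{proof}
A \emph{call} at an open vertex $v$ repeats the following instruction. If a child of $v$ has been declared occupied, declare $v$ empty and return. If all its children have been declared empty, declare $v$ occupied and return. Otherwise read $B_c$ for the first undeclared child $c$; declare $c$ empty if it is closed, and make a call at $c$ if it is open.

The only vertices read but not declared are $v$ and some of its ancestors, so $B_c$ had not been read before. By \eqref{pair}, each declared value is that of both $X^-$ and $X^+$. Treating the vertices of $S$ in turn gives an exploration which decides $S$.

Let $0<p\le1.32/K$, and suppose first that $G$ is finite. Let $N_v$ be the number of calls generated by a call at $v$, itself included. We claim that for some $\eta=\eta(K,p)\in(0,1)$, conditionally on everything before the call,
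\begin{equation}\label{claim}
\E_p\big(e^{\eta^2N_v}(1-\eta\Delta X_v)\big)\le1+\eta(1-0.45\Delta)\qquad\text{for all }\Delta\in[0,1].
\end{equation}
By linearity it suffices to treat $\Delta\in\{0,1\}$. Define
\[w_0=-\Delta,\qquad w_{t+1}=(1-p)w_t+p\big(1+0.55\max(w_t,0)\big).\]
These numbers increase with $t$ and with $p$. For $p=1.32/K$ and $K\to\infty$, $w_K$ tends to
\[\frac{1-\exp\big(-0.45\,(1.32-\log(1+\Delta))\big)}{0.45},\]
which is $0.995\ldots$ for $\Delta=0$ and $0.546\ldots$ for $\Delta=1$. Hence $w_K<1-0.45\Delta$ for large $K$.

We prove \eqref{claim} by induction on the number of descendants of $v$. Consider the moments at which the call at $v$ starts its instruction with no child declared occupied and at most $t$ children undeclared. Let $V_t$ be the largest conditional expectation of $e^{\eta^2N'}(1-\eta\Delta X_v)$ at such a moment, where $N'$ counts the calls still to be generated. Thus $V_0=1-\eta\Delta$.

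Suppose that $t+1$ children are undeclared, and write $\max(1,V_t)=1+\eta y$. After a call at $c$, the remaining expectation is $1$ if $X_c=1$. It is at most $1+\eta y$ otherwise; this covers the case where the call has declared another child of $v$ occupied. If $y\le1$, then \eqref{claim} for $c$, with $y/(1+\eta y)$ in place of $\Delta$, gives
\[\E_p\big(e^{\eta^2N_c}(1+\eta y-\eta yX_c)\big)\le1+\eta(1+0.55y)+\eta^2 .\]
Therefore
\[V_{t+1}\le\max\Big\{V_t,\ (1-p)V_t+p\big(1+\eta(1+0.55y)+\eta^2\big)\Big\}.\]
For small $\eta$ it follows that $V_t\le1+\eta w_t+t\eta^2$ for all $t\le K$, the condition $y\le1$ being preserved because $w_K<1$. The left side of \eqref{claim} is at most $e^{\eta^2}\max(1,V_K)$, so \eqref{claim} holds for small $\eta$.

Taking $\Delta=0$ gives $\PP_p(N_v>n)\le2e^{-\eta^2n}$. The event $\{N_v>n\}$ depends on a finite part of the graph, so this bound also holds in infinite graphs. Each call reads at most $K$ variables, and we conclude by Lemma \ref{expl} and \eqref{RK}.
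\end{proof}

\section{The density formula up to the threshold of the regular tree}\label{tree}

A graph is \emph{$J$-layered} if there is a height $h:V\to\Z$ such that $1\le h(c)-h(v)\le J$ for every edge $(v,c)$. It is \emph{layered} if one can take $J=1$. Forests and the square lattice are layered, and the triangular lattice is $2$-layered. Let $N_k(v,w)$ be the number of paths of length $k$ from $v$ to $w$.

\begin{theo}\label{main}
For all $J\ge1$ and $\eps\in(0,1)$ there is $\delta>0$ with the following property. Let $K\ge2$, and let $G$ be a $J$-layered agreeable graph in which each vertex has at most $K$ children and the numbers of fathers are bounded. Assume one of the two conditions:
\begin{itemize}
\item[(a)] $\sum_wN_2(v,w)^2\le\delta K^3$ for every vertex $v$;
\item[(b)] two distinct paths of length at most $1/\delta$ never have the same two ends.
\end{itemize}
Then the density formula holds on $[0,(1-\eps)p_K]$. In particular, it holds on $[0,p_K)$ for every forest with at most $K$ children per vertex.
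\end{theo}

The sum in (a) never exceeds $K^3$, and $\delta$ depends neither on $K$ nor on the bound on the numbers of fathers. The sum equals $2d^2-d$ on the directed hypercubic lattice $\Z^d$, where $K=d$. It equals $6^d$ on the body-centred lattice with steps $(\pm1,\dots,\pm1,1)\in\Z^{d+1}$, where $K=2^d$. In both cases the formula holds up to $(e-o(1))/K$ as $d\to\infty$.

We shall use that $p_K\le3/4$ and $Kp_K<e$ for $K\ge2$.

\subsection{A finite-size criterion}

Fix a level $L\in\Z$. Set $(X_v^{L,-},X_v^{L,+})=(0,1)$ if $h(v)\ge L$, and define this pair by the recursion \eqref{pair} if $h(v)<L$. Then $X^{L,-}\le X^{L,+}$. The vertex $v$ is \emph{undecided} if its two values differ. Let $\Sigma_L(v)$ be the set of vertices of height at least $L$ which end a path from $v$ whose other vertices are undecided and of height less than $L$.

Suppose that a pair $Y^-\le Y^+$ of $\{0,1\}$-valued configurations satisfies \eqref{pair} below level $L$. By induction, $X^{L,-}\le Y^\pm\le X^{L,+}$. So at every vertex which is not undecided, $Y^-$ and $Y^+$ agree and their value is known. Applying \eqref{pair} to the remaining vertices, we obtain:
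\begin{itemize}
\item[$(\ast)$] if $Y^-=Y^+$ on $\Sigma_L(v)$, then $Y^-_v=Y_v^+$; this value is a function of the values on $\Sigma_L(v)$ and of the variables $B$ at $v$ and at its descendants below level $L$.
\end{itemize}

\begin{pro}\label{crit}
Let $G$ be a $J$-layered agreeable graph with bounded numbers of children and fathers, and let $p\in(0,1)$. Suppose that for some $n\ge1$,
\[m:=\sup\big\{\E_p|\Sigma_L(v)|\ :\ n\le L-h(v)<n+J\big\}<1 .\]
Then $p$ is regular for every $S$. If moreover $J=1$, then for each $x$ the polynomials $q\mapsto\E_q(X_x^j)$, $j\ge0$, are uniformly bounded on a complex neighbourhood of $p$.
\end{pro}

\begin{proof}
Choose $L_0>\max_Sh$ and put $L_{k+1}=L_k+n+J-1$. Read $B$ on $S$ and its descendants below $L_0$, and let $S_0=\bigcup_{x\in S}\Sigma_{L_0}(x)$. At step $k$, read $B$ on $S_k$ and its descendants below $L_{k+1}$, and let $S_{k+1}=\bigcup_{v\in S_k}\Sigma_{L_{k+1}}(v)$. Stop when $S_k$ is empty. By $(\ast)$, this exploration decides $S$.

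The vertices of $S_k$ have heights in $[L_k,L_k+J)$. Step $k$ thus involves only heights in $[L_k,L_{k+1})$, which have not been read, and $\E_p|\Sigma_{L_{k+1}}(v)|\le m$ for each $v\in S_k$. Let $D$ bound the number of vertices within distance $n+J$ of a vertex, orientations being ignored. Each set $\Sigma_{L_{k+1}}(v)$ has at most $D$ elements, and each $B_u$ affects at most $D$ of these sets.

We use Finner's inequality \cite{Fi}: if $F_i\ge0$ are functions of independent variables, and each variable appears in at most $D$ of them, then $\E\prod_iF_i\le\prod_i(\E F_i^D)^{1/D}$. Fix $m'\in(m,1)$. By convexity, $e^{\eta Dy}\le1+y(e^{\eta D^2}-1)/D$ for $y\in[0,D]$. Conditionally on the steps before step $k$, we get for small $\eta$
\[\E_p\big(e^{\eta|S_{k+1}|}\big)\le\exp\Big(m|S_k|\,\frac{e^{\eta D^2}-1}{D^2}\Big)\le e^{\eta m'|S_k|}.\]
Hence $\exp\big(\eta|S_k|+\eta(1-m')\sum_{i<k}|S_i|\big)$ is a supermartingale, and $\sum_k|S_k|$ has an exponential moment. The number of variables read is at most a constant plus $D\sum_k|S_k|$, so Lemma \ref{expl} applies.

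If $J=1$, then $X_x^j$ is the value at $x$ of the solution of \eqref{gas} below level $H=h(x)+j$ which vanishes from that level on. Take $S=\{x\}$, and apply $(\ast)$ to this solution at the levels $L_k\le H$. The next step of the exploration reads all the other variables that matter. So $X_x^j$ is a function of the terminal history, and the last assertion also follows from Lemma \ref{expl}.
\end{proof}

\subsection{The criterion on trees}

The number $p_K$ enters through the following inequality, proved in the Appendix.

\begin{lem}\label{ineq}
For $K\ge2$ and real $s_1,\dots,s_K$, we have $p_K\big(1+(\sum_is_i)^2\big)\le\prod_i(1+s_i^2)$.
\end{lem}

\begin{lem}\label{lemtree}
Let $\kappa\in(0,1)$ and $0<p\le\kappa^2p_K$. On a $J$-layered tree with at most $K$ children per vertex, every vertex $v$ below level $L$ satisfies
\[\E_p|\Sigma_L(v)|\le C\kappa^{(L-h(v))/J},\]
where $C$ depends only on $\kappa$ and $J$.
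\end{lem}

\begin{proof}
Write $\ell(v)=L-h(v)$, $W_v=\E_p|\Sigma_L(v)|$ and $\E_p(X_v^{L,\pm})=\sin^2\theta_v^\pm$, with $\theta_v^\pm\in[0,\pi/2]$. Put $\theta_0=\arcsin\sqrt p$. If $\ell(v)\ge1$, then $\theta_v^-\le\theta_v^+\le\theta_0$ and $\theta_v^+>0$. By independence of the subtrees,
\[\theta_v^\pm=F\big((\theta_c^\mp)_c\big),\qquad\text{where }F(\theta)=\arcsin\Big(\sqrt p\,\prod_i\cos\theta_i\Big).\]
Let all the $\theta_i$ lie in $[0,\theta_0]$, and put $\Pi=\prod_i(1+\tan^2\theta_i)$. We have $\partial_iF=-\tan F\tan\theta_i$ and $\tan^2F=p/(\Pi-p)$. Lemma \ref{ineq} gives
\begin{equation}\label{contr}
\Big(\tan F\sum_i\tan\theta_i\Big)^2\le\frac p{\Pi-p}\cdot\frac{\Pi-p_K}{p_K}\le\kappa^2 .
\end{equation}
So $F$ is $\kappa$-Lipschitz for the sup norm. By induction, for $\ell(v)\ge1$,
\begin{equation}\label{gap}
\theta_v^+-\theta_v^-\le\theta_0\,\kappa^{\ell(v)/J-1}.
\end{equation}

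Given that a child $c$ is undecided, $v$ is undecided exactly when it is open and $X^{L,-}$ vanishes on its other children. Hence
\begin{equation}\label{W}
W_v=\sin^2\theta_v^+\sum_c\frac{W_c}{\cos^2\theta_c^-}\quad\text{if }\ell(v)\ge1,\qquad W_v=1\quad\text{otherwise.}
\end{equation}
For $\ell(v)\ge1$ put $w_v=W_v/(\sin\theta_v^+\cos\theta_v^+)$. If $\ell(v)>J$, then \eqref{W} gives $w_v\le\tan\theta_v^+\sum_cw_c\tan\theta_c^+$. By \eqref{contr} and \eqref{gap},
\[\tan\theta_v^+\sum_c\tan\theta_c^+\le\kappa+K\tan\theta_0\,\frac{\theta_0\,\kappa^{\ell(v)/J-2}}{\cos^2\theta_0}\le\kappa\big(1+16e\,\kappa^{\ell(v)/J-3}\big).\]
Here we used $\theta_0\le\tan\theta_0$ and $Kp/(1-p)^2\le16e$.

If $1\le\ell(v)\le J$, then each child has $W_c\le e^J$, by counting open paths. So \eqref{W} gives $w_v\le4Ke^J\tan\theta_0$.

Now start from $v$, and move repeatedly to the child with the largest $w$ until $\ell\le J$. If a vertex without children is met, then $w_v=0$. Otherwise there are at least $\ell(v)/J-1$ moves, made from distinct heights. Therefore
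\[W_v\le4Ke^J\sin\theta_0\tan\theta_0\ \kappa^{\ell(v)/J-1}\prod_{j\ge1}\big(1+16e\,\kappa^{j/J-3}\big).\]
The product converges, and $K\sin\theta_0\tan\theta_0=Kp/\sqrt{1-p}\le2e$.
\end{proof}

\subsection{Unfolding the graph}

Fix $v$ and $L$, with $\ell=L-h(v)\ge1$. Let $T$ be the tree of the paths from $v$, stopped when they reach a height at least $L$. Let $\pi:T\to V$ send a path to its end. We give $T$ the height $h\circ\pi$ and its own independent Bernoulli$(p)$ variables, and write $\Sigma_L^T$ for the set $\Sigma_L$ of its root.

\begin{lem}\label{unfold}
If (a) holds with $\delta\le1$, and $Kp\le e$, then $\E_p|\Sigma_L(v)|\le\E_p|\Sigma_L^T|+C_\ell\,\delta^{1/4}$, where $C_\ell$ depends only on $\ell$.
\end{lem}

\begin{proof}
Let $A$ be the set of vertices of $G$ below level $L$ reached from $v$ by open paths, and let $A'$ be its analogue in $T$. Consider the vertices below level $L$ reached from $v$ by a path of undecided vertices. Let $Z(A)$ be the number of edges from these vertices to vertices of height at least $L$, divided by $K$. This number depends only on $A$, and $0\le Z(A)\le|A|$. Define $Z(A')$ in the same way. Then $|\Sigma_L(v)|\le KZ(A)$ and $|\Sigma_L^T|=KZ(A')$.

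A possible value $t$ of $A'$ is \emph{clean} if there is no pair $u\ne u'$ such that $u\in t$, $u'$ is a child of a vertex of $t$, and $\pi(u)=\pi(u')$. In that case $\pi$ is an isomorphism from $t$ onto the subgraph induced by $\pi(t)$. So $\pi(t)$ determines $t$, and $Z(\pi(t))=Z(t)$. The perimeter of $\pi(t)$ is the image of that of $t$, hence $\PP_p(A=\pi(t))\ge\PP_p(A'=t)$. It follows that
\[\E_p\big(|A|-Z(A)\big)\ge\E_p\big(|A'|-Z(A');\ A'\text{ clean}\big).\]
Also $\E_p|A|\le\E_p|A'|$, since the latter is the expected number of open paths from $v$ below level $L$. Subtracting,
\begin{equation}\label{compare}
\E_pZ(A)\le\E_pZ(A')+\E_p\big(|A'|;\ A'\text{ not clean}\big).
\end{equation}

Condition on the root of $T$ being open, which has probability $p\le e/K$. Then $A'$ is dominated by $\ell$ generations of a branching process whose offspring law has mean and variance at most $e$. So the second moment of $|A'|$ is bounded in terms of $\ell$.

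A pair $(u,u')$ as above consists of a common path of length $j$, ending at some vertex $y$, followed by two branches of lengths $k$ and $l$ with the same end. We have $k,l\ge1$ because $G$ has no cycle, and $k+l\ge3$ because it has no multiple edge. For the norm of $\ell^2(V)$, we have $\|N_1(y,\cdot)\|\le K^{1/2}$. By (a) and the triangle inequality, $\|N_k(y,\cdot)\|\le\delta^{1/2}K^{k-1/2}$ for $k\ge2$. The pair requires $j+k+l-1$ open vertices besides the root. By the Cauchy--Schwarz inequality, the conditional probability that $A'$ is not clean is at most
\[\sum_{j,k,l\le\ell}p^{j+k+l-1}K^j\,\delta^{1/2}K^{k+l-1}\le(\ell+1)^3e^{3\ell}\delta^{1/2}.\]
By Cauchy--Schwarz again, the last term of \eqref{compare} is at most $C_\ell\,\delta^{1/4}/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa^2=1-\eps$, and choose $n$ such that $C\kappa^{n/J}\le1/3$ in Lemma \ref{lemtree}. Choose $\delta\le1/(n+J)$ such that $C_\ell\,\delta^{1/4}\le1/3$ for all $\ell<n+J$. Let $0<p\le(1-\eps)p_K$. Under (a), Lemmas \ref{lemtree} and \ref{unfold} give $m\le2/3$ in Proposition \ref{crit}. Under (b) the map $\pi$ is injective, and Lemma \ref{lemtree} gives $m\le1/3$. In both cases $p$ is regular. Finally, $R_S>0$ by \eqref{RK}.
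\end{proof}

\subsection{Forests with arbitrary degrees}

On forests the range can be expressed through $R_S$ alone, as in Theorem \ref{LM}.

\begin{theo}\label{thmF}
For every $\lambda\in(0,e^2)$ there is $r_0>0$ such that, on any agreeable forest, the density formula holds at $S$ on $[0,\lambda r]$ whenever $0<r<\min(R_S,r_0)$.
\end{theo}

\begin{proof}
Both $\G_S$ and $\rho_S$ factorize over $S$, so we may take $S=\{x\}$. Keep only the first $n$ generations of the tree rooted at $x$. For $v$ in this finite tree, let $g_v$ be the value at $r$ of the GF of DA with source $v$, and let $f_v$ be the density polynomial at $v$. Then
\[g_v=r\prod_c(1+g_c),\qquad f_v(z)=z\prod_c(1-f_c(z)).\]
Fix $0<p\le\lambda r$, where $\lambda r_0\le1/2$. Put $\beta=5p^{1/4}$ and
\[a_v=f_v(p)\in(0,p],\qquad u_v=\frac{\sqrt{a_vg_v}}{1-a_v},\qquad t_v=\frac12\log\frac{1+g_v}{1-a_v}.\]
We first check that
\begin{equation}\label{ut}
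u_v\le t_v+\beta(e^{t_v}-1).
\end{equation}
If $g_v\le\sqrt p$, then $u_v\le\frac{a_v+g_v}{2(1-p)}\le\frac{t_v}{1-\sqrt p}\le(1+\beta)t_v$. If $g_v>\sqrt p$, then $u_v\le2p^{1/4}\min(g_v,\sqrt{g_v})\le\beta(\sqrt{1+g_v}-1)$. In both cases \eqref{ut} follows.

We claim that if $\alpha>0$ and $r_0$ are small enough in terms of $\lambda$, then
\begin{equation}\label{ind}
|f_v(z)-a_v|\le\alpha\sqrt{a_vg_v}\qquad\text{for }|z-p|\le\alpha^2p .
\end{equation}
Assume this for the children of $v$, and put $t=\sum_ct_c$, so that $\sqrt{a_v/g_v}\le\sqrt\lambda\,e^{-t}$. Let $\xi$ be a random variable equal to $1$ with probability $\alpha\beta$, and to $\alpha'=\alpha/(1-\alpha\beta)$ otherwise. By \eqref{ut}, $1+\alpha u_c\le\E e^{\xi t_c}$. Increasing functions of $\xi$ are positively correlated, so $\prod_c(1+\alpha u_c)\le\E e^{\xi t}$. Moreover,
\[e^{-t}(e^{\alpha't}-1)\le\alpha'te^{-(1-\alpha')t}\le\frac{\alpha'}{e(1-\alpha')}.\]
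Therefore
\[\frac{|f_v(z)-a_v|}{\sqrt{a_vg_v}}\le\sqrt\lambda\,e^{-t}\big((1+\alpha^2)\E e^{\xi t}-1\big)\le\alpha\sqrt\lambda\Big(\alpha+\beta+\frac1{e(1-\alpha')}\Big).\]
Since $\sqrt\lambda<e$, this is at most $\alpha$ for small $\alpha$ and $\beta$. This proves \eqref{ind}.

Now $g_x\le\G_{\{x\}}(r)$ for every $n$. So the polynomials $f_x$ are bounded, uniformly in $n$, on the union of the disc $|z|<r$ and the discs of \eqref{ind}. This union is a connected neighbourhood of $[0,\lambda r]$. Near $0$ they converge to $-\G_{\{x\}}(-z)$, so by Vitali's theorem they converge to an analytic continuation of this function along $[0,\lambda r]$. Since $f_x(p)=\E_p(X_x^n)$, the limit equals both $\E_p(X_x^-)$ and $\E_p(X_x^+)$.
\end{proof}

\section{Gas model of type 1 and DA on lattices}\label{lattices}

Let $\D\subset\Z^d$ be a finite set with at least two elements, on which some linear form $h:\Z^d\to\Z$ is positive. The \emph{lattice} with steps $\D$ has vertex set $\Z^d$, and the children of $v$ are the points of $v+\D$. Here we call it layered if $h=1$ on $\D$. Put
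\[\tau_n(p)=\PP_p(X_0^n\ne X_0^{n+1}),\qquad p_*=\sup\{q\le1:\ \tau_n(p)\text{ decays exponentially in $n$ for all }p<q\}.\]
On a layered lattice, let $\G^{(n)}$ be the GF of the DA with source $0$ contained in $\{h<n\}$.

\begin{theo}\label{thmL}
(i) On any lattice, $p_*\ge p_{crit}$ and the density formula holds on $[0,p_*)$.\\
(ii) On a layered lattice, $p_*>p_{crit}$.\\
(iii) On a layered lattice, the polynomials $-\G^{(n)}(-z)$ converge locally uniformly on a complex neighbourhood of $[0,p_*)$. If $p_*<1$, they are not uniformly bounded on any neighbourhood of $p_*$.
\end{theo}

\begin{proof}
(i) If $X_0^n\ne X_0^{n+1}$, there is a path $0=v_0,\dots,v_n$ such that
\begin{equation}\label{path}
X_{v_j}^{n-j}\ne X_{v_j}^{n-j+1}\qquad(0\le j\le n).
\end{equation}
Such a path is open. For $p<p_{crit}$, the probability of an open path of length $n$ from $0$ decays exponentially. This is the theorem of Menshikov \cite{Me} and Aizenman and Barsky \cite{AB}; see \cite[Chapter 4]{BR} for oriented site percolation. Hence $p_*\ge p_{crit}$.

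Let $J=\max_\D h$. By induction on $j$, the values $X_v^{L,\pm}$ lie between $X_v^j$ and $X_v^{j+1}$ when $L-h(v)>jJ$. In that case $\Sigma_L(v)$ is empty with probability at least $1-\tau_j(p)$. Its size is always bounded by a polynomial in $L-h(v)$. So Proposition \ref{crit} applies to every $p\in(0,p_*)$.

(ii) is proved in the Appendix.

(iii) Theorem \ref{LM}, applied to a finite graph, gives $f_n(p):=-\G^{(n)}(-p)=\E_p(X_0^n)$. The $f_n$ converge near $0$, and are locally bounded along $(0,p_*)$ by Proposition \ref{crit}. Vitali's theorem gives the first assertion.

Suppose that they are also bounded near $p_*<1$. Then they are bounded on a bounded simply connected neighbourhood $U$ of $[0,q]$, for some $q\in(p_*,1)$. Let $\psi$ map $U$ conformally onto the unit disc, with $\psi(0)=0$. The difference $f_{n+1}-f_n$ vanishes to order at least $n+1$ at $0$. By the Schwarz lemma, $\tau_n(p)=|f_{n+1}(p)-f_n(p)|\le C|\psi(p)|^{n+1}$ on $[0,q]$. This contradicts the definition of $p_*$.
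\end{proof}

\section{Where the density formula fails}\label{limits}

\begin{theo}\label{thmC}
For all $K\ge2$ and $M\ge1$, there are a layered agreeable graph, with at most $KM$ children and $M$ fathers per vertex, and a vertex $x$ such that
\[p_{crit}^{\{x\}}=1,\qquad R_{\{x\}}\ge\big(1+\phi(1/K)\big)^{1/M}-1,\]
and $\rho_{\{x\}}$ is not analytic at $1-(1-p_K)^{1/M}$.
\end{theo}

\begin{proof}
We start with $M=1$. The density at the root of the complete $K$-ary tree with $n$ generations is given by $y_0=0$ and $y_{n+1}=p(1-y_n)^K$. For $p<p_K$, Theorem \ref{main} gives $y_{n+1}-y_n\to0$.

This fails for $p_K<p<1$. Indeed, the even and odd terms are monotone, so $y_n$ would converge to the fixed point $y$ of the recursion. But $y>1/(K+1)$, so the multiplier $-Ky/(1-y)$ has modulus greater than $1$. And $y_n$ never equals $y$, because the recursion is injective.

For a sequence ${\bf n}=(n_i)_{i\ge0}$ of nonnegative integers, take an infinite path $x=x_0,x_1,\dots$. Give $x_i$ a second child, the root of a complete $K$-ary tree with $n_i$ generations (and no second child if $n_i=0$). For $p<1$ the DA $\A^{\{x\}}$ is a.s.\ finite, and the density at $x$ is
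\[\rho_{\bf n}(p)=\sum_{i\ge0}(-1)^i\prod_{j\le i}p\big(1-y_{n_j}(p)\big).\]
This is continuous in ${\bf n}$ for the product topology.

Suppose that every $\rho_{\bf n}$ is analytic at $p_K$. For large integers $k$, let $F_k$ be the set of the ${\bf n}$ for which $\rho_{\bf n}$ extends from the real interval $|p-p_K|<1/k$ to a holomorphic function on the disc $|z-p_K|<1/k$, bounded by $k$. These sets are closed by Montel's theorem, and they cover the space of sequences. By Baire's theorem, some $F_k$ contains all sequences with a given beginning $(n_0,\dots,n_{i-1})$. For ${\bf n}=(n_0,\dots,n_{i-1},n,0,0,\dots)$ we have
\[\rho_{\bf n}=P+Q\,(1-y_n),\qquad\text{with }Q(p)=\frac{(-1)^ip}{1+p}\prod_{j<i}p\big(1-y_{n_j}(p)\big),\]
where $P$ is a polynomial independent of $n$. As $Q(p_K)\ne0$, the $y_n$ are uniformly bounded on a disc centred at $p_K$. By Vitali's theorem, $y_{n+1}-y_n\to0$ on this disc, a contradiction. So some $\rho_{\bf n}$ is not analytic at $p_K$. The bound on $R_{\{x\}}$ is \eqref{RK}.

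For general $M$, replace each vertex of this tree by $M$ copies, and each edge by all $M^2$ edges between the copies of its ends. Call a group of copies open, or occupied, if one of its members is. The groups then follow \eqref{gas} on the tree, with parameter $p'=1-(1-p)^M$. So $p_{crit}$ is still $1$, and the density at a copy of $x$ is $(p/p')\rho_{\bf n}(p')$. This is not analytic where $p'=p_K$. The new GF is $(z/z')\G_{\{x\}}(z')$ with $z'=(1+z)^M-1$, which gives the bound on the radius.
\end{proof}

\subsection{Comments}

\noindent$\bullet$ With $M=1$, the theorem shows that $R_S$ cannot be replaced by $p_{crit}^S$ in Theorem \ref{LM}, even on trees and even after analytic continuation. It shows that $p_K$ is optimal in Theorem \ref{main}. Since $p_K/\phi(1/K)\to e^2$, the constant in Theorem \ref{thmF} is optimal too.\medskip

\noindent$\bullet$ The constant $e$ in Theorem \ref{main} is also optimal among lattices. The lattice with steps $e_{d+1}\pm e_i$, $1\le i\le d$, has $K=2d$ and satisfies (a) for large $d$. By \cite[Theorem 2]{HMM}, its gas is not determined if the hard-core model on $\Z^d$ with activity $p/(1-p)$ has several Gibbs measures. Keevash \cite{Kee} has shown that this happens for all activities at least $(e+\eps)/(2d)$, when $d$ is large.\medskip

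\noindent$\bullet$ Let $q_K$ be the largest number such that the formula holds on $[0,q_K)$ at each vertex of every agreeable graph with at most $K$ children per vertex. The analogue of \cite{We,PR} would be $q_K=p_K$. This is false: the case $(K,M)=(4,2)$ gives
\[q_8\le1-\sqrt{131}/16=0.2846\ldots<0.2850\ldots=p_8 .\]
So Theorem \ref{main} fails if conditions (a) and (b) are both dropped. The copying construction gives $KMq_{KM}\le-K\log(1-q_K)$, and $q_K$ is nonincreasing in $K$. Hence $Kq_K$ has a limit $c^*$. Theorem \ref{thmDFS} and the case $K=5$ of Theorem \ref{thmC} give
\[1.32\le c^*\le-5\log(1-p_5)<2.679<e .\]
We do not know the value of $c^*$, nor whether $q_2=3/4$. We also do not know whether the height function and the bound on the numbers of fathers are needed in Theorem \ref{main}.\medskip

\noindent$\bullet$ For $K=2$ the singularity lies below $\frac{\log4}{\log(5/4)}R_{\{x\}}<6.22\,R_{\{x\}}$, for every $M$. So as $R_S\to0$, the best factor by which the range of Theorem \ref{LM} can be extended on all agreeable graphs lies between $e$ and $6.22$. On forests it is $e^2=7.38\ldots$

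\section{Appendix}

\subsection{Proof of Lemma \ref{ineq}}

Put $\sigma=\sum_is_i$ and $\Phi=\prod_i(1+s_i^2)/(1+\sigma^2)$. At $s_i=K^{-1/2}$ we have $\Phi=p_K<1$. Along a sequence going to infinity, $\liminf\Phi\ge1$: this is clear if only one coordinate is unbounded, and $\Phi\to\infty$ if two coordinates diverge. So $\Phi$ attains its minimum, at a point where $s_i/(1+s_i^2)=\sigma/(1+\sigma^2)$ for all $i$.

There $\sigma\ne0$, since otherwise $\Phi\ge1$, and by symmetry we may assume $\sigma>0$. Then $0<s_i<\sigma$, which forces $s_i=1/\sigma$. Thus $s_i=K^{-1/2}$ for all $i$.\qed

\subsection{Proof of Theorem \ref{thmL}(ii)}

The lattice contains a square lattice, so $0<p_{crit}<1$. Mark each vertex independently with probability $s$. A vertex is \emph{removed} if it is marked and has an open child whose children are all closed. A path from $0$ to height $n\ge4$ is \emph{good} if its vertices are open and not removed. Let $\vartheta_n(p,s)$ be the probability that a good path exists. It is nonincreasing in $s$. A removed vertex $v$ has $X_v^j=0$ for all $j\ge2$, so \eqref{path} gives $\tau_{n+2}(p)\le\vartheta_n(p,1)$.

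We show that on compact subsets of $(0,1)^2$, with $C$ independent of $n$,
\begin{equation}\label{AG}
\partial_p\vartheta_n\le-C\,\partial_s\vartheta_n .
\end{equation}
Suppose that a good path exists when $z$ is open and not when $z$ is closed. By Russo's formula, it is enough to modify such a configuration within distance $12$ of $z$ so that a mark in this ball becomes pivotal. Distances ignore orientations.

With $z$ closed, erase the marks in the ball one by one. If a good path appears, the last erased mark is pivotal. Otherwise reopen $z$. Changing $B$ within distance $10$ of $z$ now has no effect on which vertices are removed. In particular, all good paths pass through $z$. Fix one of them, $\gamma$, and close all vertices within distance $10$ of $z$ which are not on $\gamma$. Every good path then follows $\gamma$ at the heights within $10$ of $h(z)$.

Take four consecutive steps $a_1,\dots,a_4$ of $\gamma$ whose five vertices include $z$. Call a vector $y$ a \emph{centre} if $y-\D=\D$. There is at most one centre. If $a_1+a_2$ and $a_3+a_4$ both equal a centre $y$, choose $k\in\D$ with $2k\ne y$. Reroute these four steps as $k,k,y-k,y-k$, closing the three old inner vertices and opening the three new ones.

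In all cases, every good path now passes through three vertices $u$, $u+a$, $u+a+b$ of this segment, where $a,b\in\D$ and $a+b$ is not a centre. Choose $k'\in\D$ with $a+b-k'\notin\D$, and open $u+k'$. All children of this vertex are closed, so no new good path is created. The mark at $u$ is now pivotal, which proves \eqref{AG}.

Integrating \eqref{AG}, we obtain for small $\eps>0$ and $p\in[p_{crit},p_{crit}+\eps]$ that
\[\tau_{n+2}(p)\le\vartheta_n(p,\tfrac34)\le\vartheta_n(p-2\eps,\tfrac34-2C\eps)\le\vartheta_n(p-2\eps,0).\]
The right side decays exponentially, since $p-2\eps<p_{crit}$. Hence $p_*\ge p_{crit}+\eps$.\qed

\end{document}
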